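\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[scale=0.7]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Meissner Polytopes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite procedure that encloses any finite subset of $\R^n$ of diameter at most $1$ in a Meissner polytope, a body of constant width $1$ bounded by finitely many pieces of unit spheres and spindles. In particular, Reuleaux polyhedra of every dimension can be cut down to such bodies. We also show that the distance from a smooth body of constant width to the Meissner polytopes with $N$ pieces has exact order $N^{-2/(n-1)}$.
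\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

The Reuleaux triangle has constant width, but the Reuleaux tetrahedron does not. More than a century ago, Meissner corrected the latter by replacing three of its edges with pieces of spindles. Montejano and Rold\'an-Pensado \cite{MR} proved that this surgery works on every Reuleaux polyhedron in $\R^3$, and called the resulting bodies Meissner polyhedra. They also obtained every Reuleaux polygon as a section of one of them. Hynd \cite{H} extended the surgery to all finite sets in $\R^3$ with the largest possible number of diameters. Building on work of Sallee \cite{S}, he proved that the bodies so obtained are dense among the $3$-dimensional bodies of constant width.

Much less is known in higher dimensions. Mercado-Flores, Raggi and Rold\'an-Pensado \cite{MRR} recently found a Meissner body inside the $4$-dimensional Reuleaux simplex. Other explicit bodies are the $4$-dimensional peabody \cite{AMO} and the bodies of small volume in \cite{ABNPR}. There are also general ways to produce bodies of constant width, by raising the dimension \cite{LO}, by successive completions \cite{BS} or by Minkowski averages (see \cite{AF}). These do not give a decomposition of the boundary into spheres and spindles.

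Our aim is to carry out a Meissner surgery in every dimension, with no assumption on the combinatorics of the ball polyhedron. The main result, Theorem \ref{thm:main}, constructs a Meissner polytope around an arbitrary finite set of diameter at most $1$ in $\R^n$. Theorem \ref{thm:section} extends the result of \cite{MR} on sections. In Section \ref{sec:approx} we deduce that Meissner polytopes are dense in every dimension, and we find the exact order of approximation for smooth bodies.

The rule used in $\R^3$, to keep one face from each dual pair, fails for all $n\ge4$ (Theorem \ref{thm:fail}). Instead, we trim the faces with balls of radius larger than $1$, subject to one quadratic inequality for each pair of balls. Two of our tools are borrowed. One is the lifting of balls to $\R^{n+1}$, together with power diagrams \cite{Au}; these take the place of the Voronoi diagram in \cite{MR}. The other is the idea of completing a set by sweeping through finitely many small regions. Jensen \cite{J} used it to construct self-polar polytopes, and it is close to the B\"uckner completions in \cite{BS}.

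Throughout, $n\ge2$ and constant width means constant width $1$. We denote by $B(x,r)$ and $S(x,r)$ the closed ball and the sphere with center $x$ and radius $r$, and we put
$$\B(A)=\bigcap_{a\in A}B(a,1).$$
We need the following standard facts, for which we refer to the book \cite{MMO}. A nonempty compact set $K$ is a body of constant width if and only if $K=\B(K)$. Hence no such body properly contains another. Such a body is strictly convex and contains a ball of radius $1-1/\sqrt2$. If $x(u)$ is its boundary point with outer unit normal $u$, then $x(-u)=x(u)-u$, and its diameters are the segments joining $x(u)$ to $x(-u)$.

\section{Compatible families of balls}\label{sec:balls}

In this section we give a criterion for constant width. A finite nonempty family $\F$ of distinct balls $B_j=B(y_j,r_j)$ is \emph{compatible} if
\begin{equation}\label{eq:compatible}
r_j\ge1\quad\text{and}\quad\abs{y_i-y_j}^2\le r_i^2+r_j^2-1\qquad\text{for all }i,j.
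\end{equation}
For unit balls, this says that the set of centers has diameter at most $1$. The \emph{core} of $\F$ is $M=\bigcap_jB_j$. A compatible family is \emph{saturated} if $\diam M\le1$. We write $S_j=\bd B_j$.

Represent the ball $B(y,r)$ by its \emph{lift} $(y,\abs y^2+1-r^2)\in\R^{n+1}$. For an arbitrary point $z=(y,t)\in\R^{n+1}$ put $r^2(z)=1+\abs y^2-t$. When this number is positive, $z$ is the lift of a ball, which we call $B_z$. The lift of $B(x,1)$ is $\hat x=(x,\abs x^2)$. The points $\hat x$ form a paraboloid $Q$, which bounds the convex set
$$E=\{(y,t)\mid t\ge\abs y^2\}=\{z\mid r^2(z)\le1\}.$$
For $z=(y,t)$ and $z'=(y',t')$ define
$$\pr z{z'}=1+2\,y\cdot y'-t-t'=r^2(z)+r^2(z')-1-\abs{y-y'}^2.$$
This pairing is symmetric and affine in each variable, and
$$\pr z{\hat x}=r^2(z)-\abs{x-y}^2.$$

Let $\F$ be compatible, let $z_j$ be the lift of $B_j$, and put
$$P=\conv\{z_j\},\qquad P^\circ=\{z\mid\pr z{z_j}\ge0\text{ for all }j\}.$$
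The definitions give the following properties:
\begin{itemize}
\item $P\subset P^\circ$, and no $z_j$ lies in $\inte E$;
\item $x\in M$ if and only if $\hat x\in P^\circ$;
\item every $d\in P$ satisfies $2r^2(d)-1=\pr dd\ge0$, and $M\subset B_d$.
\end{itemize}

Moreover, there is a point $o\in\R^n$ with
\begin{equation}\label{eq:interior}
\pr{z_j}{\hat o}>0\quad\text{for all }j,
\end{equation}
so $M$ has nonempty interior. Indeed, let $o$ minimize $g(x)=\max_j(\abs{x-y_j}^2-r_j^2)$. Then $o$ is a convex combination $\sum\lambda_jy_j$ involving only indices for which the maximum is attained at $o$. The point $d=\sum\lambda_jz_j\in P$ satisfies $-g(o)=\pr d{\hat o}=r^2(d)>0$, which is \eqref{eq:interior}.

\begin{lemma}\label{lem:key}
Let $\F$ be compatible and let $p\in\B(M)\setminus M$. Then
\begin{itemize}
\item[(a)] $\pr{\hat p}z\ge0$ for every $z\in P^\circ\cap E$, and
\item[(b)] there is $d\in P\cap E$ with $B_d\subset B(p,1)$.
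\end{itemize}
\end{lemma}

\begin{proof}
The set $A=\{z\in P^\circ\mid\pr{\hat p}z<0\}$ is convex. It misses $Q$, since $\hat x\in A$ would mean that $x\in M$ and $\abs{x-p}>1$. As $p\notin M$, some $z_j$ belongs to $A$. This point lies neither in $\inte E$ nor on $Q$, so it lies outside $E$. Since $A$ is connected, all of $A$ lies outside $E$. This proves (a).

By (a), the image of $E$ under the affine map
$$z\mapsto\bigl(-\pr{\hat p}z,\pr{z_1}z,\pr{z_2}z,\dots\bigr)$$
misses the open positive orthant. Separating these two convex sets gives numbers $\mu,\lambda_j\ge0$, not all zero, such that $\mu\pr{\hat p}z\ge\sum_j\lambda_j\pr{z_j}z$ on $E$. In particular,
$$\mu\,(1-\abs{x-p}^2)\ge\sum_j\lambda_j\pr{z_j}{\hat x}\qquad\text{for all }x\in\R^n.$$
Taking $x=o$ shows that $\mu>0$. Taking $x$ far from $p$ then shows that $\sum\lambda_j>0$, so we may assume that $\sum\lambda_j=1$. For $d=\sum\lambda_jz_j$, the inequality gives $B_d\subset B(p,1)$. Thus $r^2(d)\le1$, that is, $d\in E$.
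\end{proof}

\begin{theorem}\label{thm:width}
If $M$ is the core of a saturated family, then $\B(M)$ is a body of constant width containing $M$.
\end{theorem}

\begin{proof}
Let $K=\B(M)$ and $p,p'\in K$. If one of these points is in $M$, then $\abs{p-p'}\le1$ by the definition of $K$. Otherwise, choose $d$ for $p$ as in Lemma \ref{lem:key}(b). Since $d\in P^\circ\cap E$, part (a) applied to $p'$ gives $p'\in B_d\subset B(p,1)$. Hence $K\subset\B(K)$.

Saturation means that $M\subset K$, and therefore $\B(K)\subset\B(M)=K$.
\end{proof}

\section{Reuleaux polyhedra in higher dimensions}\label{sec:reuleaux}

In \cite{MR}, a \emph{Reuleaux polyhedron} in $\R^n$ is a standard ball polyhedron $\Phi=\B(X)$ whose vertex set is the finite set $X$. The only consequence of this definition that we use is $\diam X\le1$. Observe that a body of constant width lies in $\Phi$ if and only if it contains $X$.

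A Meissner polyhedron in $\R^3$ retains a whole edge from each pair of dual edges of $\Phi$. We show that this has no analogue in higher dimensions, even for the simplex. Let $X=\{a_1,\dots,a_{n+1}\}$ be the vertex set of a regular simplex of side $1$. The faces of the Reuleaux simplex $\Phi=\B(X)$ are
$$\Phi_I=\{x\in\Phi\mid\abs{x-a_j}=1\text{ for all }j\notin I\},$$
where $I$ is a proper nonempty set of indices. Complementary sets give \emph{dual} faces.

\begin{theorem}\label{thm:fail}
If $n\ge4$, no body of constant width contains a face from each pair of dual faces of the Reuleaux simplex in $\R^n$.
\end{theorem}

\begin{proof}
Take $a_i=e_i/\sqrt2$ in a hyperplane of $\R^{n+1}$. There are $\alpha,\beta>0$ with
$$2\alpha=1+(n-1)\beta,\qquad2\alpha^2+(n-1)\beta^2+2\beta=1.$$
The point $m_{12}=(\alpha,\alpha,-\beta,\dots,-\beta)/\sqrt2$ lies in this hyperplane. Its squared distance to $a_j$ is $1-\alpha-\beta$ for $j\le2$ and $1$ for $j\ge3$, so it lies on the edge $\Phi_{\{1,2\}}$. Defining $m_{34}$ in the same way, we get
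$$\abs{m_{12}-m_{34}}^2=2(\alpha+\beta)^2=1+(n+1)\beta^2>1.$$
Hence a body $K$ of constant width cannot contain two edges with disjoint index sets.

Suppose that $K$ contains a face from each dual pair. Some edge, say $12$, is not contained in $K$. Its dual face is, and so are the edges $35$ and $45$. Then $13$ is not contained in $K$, so its dual face is, and so is the edge $24$. But $24$ and $35$ are disjoint.
\end{proof}

We must therefore allow a surgery to retain only part of a face.

\section{Meissner polytopes}\label{sec:meissner}

We first extend the wedges of \cite{MR} to $\R^n$. By a \emph{cell} we mean a point, or a nonempty intersection of a round sphere of dimension at most $n-2$ with finitely many closed half-spaces. Let $K$ be a body of constant width and let $F\subset K$ be a cell. Its \emph{dual set} and its \emph{wedge} are
\begin{align*}
F^*&=\{q\in K\mid\abs{q-x}=1\text{ for all }x\in F\},\\
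W(F)&=\Bigl\{x+\frac{y-x}{\abs{y-x}}\Bigm| x\in F,\ y\in\conv F^*\Bigr\}.
\end{align*}
In words, $W(F)$ is swept out by the spherical convex hull of $F^*$ in $S(x,1)$ as $x$ moves through $F$. The next lemma shows that it is a well-defined compact subset of $\bd K$.

\begin{lemma}\label{lem:hull}
Let $x\in K$ and $y\in\conv(K\cap S(x,1))$. Then $y\ne x$, and the point $p=x+(y-x)/\abs{y-x}$ lies in $\bd K$. If $\abs{y-x}<1$, then $x$ is the only point of $K$ at distance $1$ from $p$.
\end{lemma}

\begin{proof}
Let $w\in K\setminus\{x\}$. For $q\in S(x,1)$, the condition $\abs{w-q}\le1$ reads
$$2(q-x)\cdot(w-x)\ge\abs{w-x}^2.$$
This holds for all $q\in K\cap S(x,1)$, hence also with $y$ in place of $q$. So $y\neq x$. Since $\abs{y-x}\le1$, it also holds with $p$ in place of $q$, strictly if $\abs{y-x}<1$. Thus $p\in\B(K)=K$, and the assertions follow.
\end{proof}

Let $c$ and $\rho$ be the center and radius of the sphere through $F$ in the affine hull of $F$, with $\rho=0$ for a point. Then $y-c$ is orthogonal to this affine hull for every $y\in\conv F^*$. For $p\in W(F)$, write $p-c=p_1+p_2$, with $p_1$ parallel and $p_2$ orthogonal to the affine hull. With $x,y$ as in the definition and $\kappa=1/\abs{y-x}\ge1$, we have $p_1=(1-\kappa)(x-c)$ and $p_2=\kappa(y-c)$. Hence $W(F)$ lies on the \emph{spindle}
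\begin{equation}\label{eq:spindle}
(\abs{p_1}+\rho)^2+\abs{p_2}^2=1.
\end{equation}
These are the spindles that appear in \cite{MRR}. If $F=\{x\}$, then \eqref{eq:spindle} is a unit sphere and $W(F)=K\cap S(x,1)$.

We call a body of constant width a \emph{Meissner polytope} if its boundary is the union of finitely many wedges. In the plane these are the Reuleaux polygons. In $\R^3$, if $F$ is a circular arc with $F^*=\{a,b\}$, then $W(F)$ is the union of the unit arcs from $a$ to $b$ with centers on $F$. This is the wedge of \cite{MR}, so Meissner polyhedra are Meissner polytopes. The following properties, familiar from $\R^3$ and established for the body in \cite{MRR}, hold in general.

\begin{lemma}\label{lem:properties}
Suppose that $\bd K=W(F_1)\cup\dots\cup W(F_N)$, and let $Y=\bigcup_i F_i$. Then $K=\B(Y)$, every singular point of $\bd K$ lies in $Y$, and every diameter of $K$ has an endpoint in $Y$.
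\end{lemma}

\begin{proof}
We have $K\subset\B(Y)$, and every point of $\bd K$ is at distance $1$ from a point of $Y$. So $\bd K\subset\bd\B(Y)$, and the two convex bodies coincide.

A singular point $x$ belongs to two diameters $xq_1$ and $xq_2$. Lemma \ref{lem:hull}, with $y=(q_1+q_2)/2$, gives a boundary point which is at distance $1$ from $x$ and from no other point of $K$. Hence $x\in Y$. Finally, a boundary point outside $Y$ is regular, so it belongs to only one diameter, and the other endpoint must be in $Y$.
\end{proof}

\begin{theorem}\label{thm:meissner}
Let $\F$ be a saturated family with core $M$. Then $K=\B(M)$ is a Meissner polytope. Its boundary is covered by the wedges of the points $y_j$ with $r_j=1$ and of the nonempty sets
$$F_A=M\cap\bigcap_{j\in A}S_j,\qquad2\le\abs A\le n+2.$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:width}, $K$ has constant width and contains $M$. If $r_j=1$, then $\hat y_j=z_j\in P^\circ$, so $y_j\in M$. Each nonempty $F_A$ is a cell, because on a fixed sphere $S_i$ the conditions $x\in B_j$ and $x\in S_j$ are affine.

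Let $p\in\bd K$. Since $M$ is compact, there is $x\in M$ with $\abs{p-x}=1$. We distinguish two cases.

Suppose first that $p\notin M$. Take $d\in P\cap E$ from Lemma \ref{lem:key}(b), and let $y$ be the center of $B_d$. Since $x\in B_d\subset B(p,1)$, the two balls are tangent at $x$. Thus $\pr d{\hat x}=0$ and
$$p=x+\frac{y-x}{\abs{y-x}}.$$
The two balls are different, as $\hat p\notin P^\circ$, so $d\in\inte E$. By Carath\'eodory's theorem, $d$ is a convex combination, with positive coefficients, of points $z_j$ indexed by a set $A$ with $\abs A\le n+2$. No $z_j$ is in $\inte E$, so $\abs A\ge2$. The numbers $\pr{z_j}{\hat x}$ are nonnegative, so they vanish for $j\in A$. This means that $x\in F_A$.

Let $G=\conv\{z_j\mid j\in A\}$. An extreme point of $G\cap E$ lying in $\inte E$ would be a vertex of $G$, which is impossible. Therefore $d\in\conv(G\cap Q)$. If $\hat q\in G\cap Q$, then $q\in M$, and $\pr{\hat q}{\hat w}=0$ for all $w\in F_A$. Hence $q\in F_A^*$. Projecting to $\R^n$, we obtain $y\in\conv F_A^*$, and so $p\in W(F_A)$.

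Suppose now that $p\in M$. Then $p\in\bd M$, so $p$ lies on some $S_j$. If it lies on only one, then $M$ coincides with $B_j$ near $p$. Since $M\subset B(x,1)$, $p\in S(x,1)$ and $r_j\ge1$, we must have $B_j=B(x,1)$. So $r_j=1$ and $p\in W(\{y_j\})$.

The remaining boundary points belong to the sets $S_i\cap S_j$ with $i\ne j$, and hence to finitely many hyperplanes. By strict convexity they form a nowhere dense subset of $\bd K$. The union of our wedges is closed, so it contains them too.
\end{proof}

Here is an example in every dimension, given by $2n+1$ balls. In $\R^n$, consider the regular simplex with vertices
$$a_i=e_i/\sqrt2\quad(1\le i\le n),\qquad a_0=\tau(1,\dots,1),$$
where $\tau>0$ and $n\tau^2=\frac12+\sqrt2\,\tau$. Note that $n\tau>\sqrt2$.

\begin{theorem}\label{thm:simplex}
The unit balls centered at $a_0,\dots,a_n$, together with the balls $B\bigl(ne_i,\sqrt{n^2+1/2}\bigr)$ for $1\le i\le n$, form a saturated family.
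\end{theorem}

\begin{proof}
The lifts are $(a_i,\frac12)$, $(ne_i,\frac12)$ and $\hat a_0=(a_0,\frac12+\sqrt2\,\tau)$. All their pairings are nonnegative, so the family is compatible. Put $\sigma(x)=\abs x^2-\frac12$. Every $x\in M$ satisfies $\sigma(x)\le\sqrt2\,x_i$ and $\sigma(x)\le2nx_i$ for all $i$.

Let $x\in M$ with $\sigma(x)\ge0$, and put $\lambda=\sigma(x)/(\sqrt2\,\tau)$. Then $x=\lambda a_0+b$, where $b$ has nonnegative coordinates. Expanding $\abs x^2$ gives
$$\abs b^2+2\lambda\tau\sum_ib_i=(1-\lambda)\bigl(\tfrac12+\lambda n\tau^2\bigr).$$
So either $x=a_0$ or $\lambda<1$. In the latter case, write $b=(1-\lambda)c$ and $\ell=\sum c_i$. Then
$$(1-\lambda)\abs c^2+2\lambda\tau\ell=\tfrac12(1-\lambda)+\lambda(1+\sqrt2\,\tau).$$
Since $\ell^2/n\le\abs c^2\le\ell^2$, the left side is too small if $\ell<1/\sqrt2$ and too large if $\ell>n$. Hence $(c,\frac12)\in P$, and $\hat x=\lambda\hat a_0+(1-\lambda)(c,\frac12)$. In both cases $\hat x\in P$, so $M\subset B(x,1)$.

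It remains to consider $x,x'\in M$ with $\sigma(x),\sigma(x')<0$. The coordinates of $x$ are at least $\sigma(x)/(2n)$ and their absolute values add up to less than $n$. The same holds for $x'$ with $\sigma(x')$. So $2x\cdot x'\ge\sigma(x)+\sigma(x')$, which says that $\abs{x-x'}\le1$.
\end{proof}

The resulting Meissner polytope contains the simplex and is invariant under permutations of the coordinates. Its core contains the part of the Reuleaux simplex in the positive orthant. For $n=4$ this part includes the set $\mathcal M_0$ of \cite{MRR}, for which $\B(\mathcal M_0)$ is shown there to have constant width. So in dimension $4$ we recover the body of \cite{MRR}.

\section{Constructing Meissner polytopes from finite sets}\label{sec:construct}

We now explain how to saturate a compatible family $\F=\{B(y_j,r_j)\}$. Put
$$\pi_j(y)=\abs{y-y_j}^2-r_j^2,\qquad\gamma(y)=\max\{0,\max_j\pi_j(y)\}.$$
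Let $Z$ be a convex polytope, of any dimension, with $\diam Z\le1$. Let $J$ be the set of indices of the balls that do not contain $Z$. If there is no such ball, let $J$ consist of one arbitrary index. The \emph{farthest-point power diagram} divides $Z$ into the sets
$$Z_j=\{y\in Z\mid\pi_j(y)\ge\pi_k(y)\text{ for all }k\in J\},\qquad j\in J.$$
They are convex polytopes, since $\pi_j-\pi_k$ is affine. On $Z_j$ we have $\gamma=\max\{0,\pi_j\}$.

Let $V_j$ consist of the vertices of $Z_j$ and the points where the edges of $Z_j$ meet $S_j$. The \emph{surgery along $Z$} adds to $\F$ the balls
$$B\bigl(v,\sqrt{1+\gamma(v)}\bigr),\qquad v\in\bigcup_{j\in J}V_j.$$
If $Z$ is defined by $f$ linear inequalities, then each $Z_j$ has at most $(f+\abs J)^n$ vertices and $(f+\abs J)^{n-1}$ edges. So the number of new balls is at most
\begin{equation}\label{eq:count}
3(f+\abs J)^{n+1}.
\end{equation}

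\begin{lemma}\label{lem:surgery}
Let $\F'$ be obtained from $\F$ by surgery along $Z$, and let $M'$ and $M$ be their cores. Then $\F'$ is compatible, and $M'\subset B(y,1)$ for every $y\in M\cap Z$.
\end{lemma}

\begin{proof}
Two new balls satisfy \eqref{eq:compatible}, because their radii are at least $1$ and $\diam Z\le1$. For a new ball centered at $v$ and an old ball $B_k$, condition \eqref{eq:compatible} reads $\pi_k(v)\le\gamma(v)$. So $\F'$ is compatible.

Fix $q\in M'$ and $j\in J$. It suffices to show that
$$\psi(y)=\abs{y-q}^2-1-\gamma(y)$$
is nonpositive on $Z_j$, since $\gamma$ vanishes on $M$. By the choice of the new balls, $\psi\le0$ on $V_j$.

Consider first the compact set $Z_j^+=Z_j\setminus\inte B_j$. There $\gamma=\pi_j$, so $\psi$ is the restriction of an affine function. Let $y$ be an extreme point of $\conv Z_j^+$. Then $y\in Z_j^+$, and $y$ is not the midpoint of a segment in $Z_j^+$. Let $G$ be the face of $Z_j$ containing $y$ in its relative interior. If $y\notin S_j$, then $G$ must be a vertex. If $y\in S_j$, then $\dim G\le1$; otherwise $G$ would contain a segment centered at $y$ and tangent to $S_j$, and this segment would lie in $Z_j^+$. In both cases $y\in V_j$. Hence $\psi\le0$ on $Z_j^+$.

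On the convex set $Z_j\cap B_j$ we have $\gamma=0$, so $\psi$ is convex there. Each extreme point of this set is a vertex of $Z_j$ or a point of $Z_j\cap S_j\subset Z_j^+$. We know that $\psi\le0$ at such points, so $\psi\le0$ on $Z_j\cap B_j$ as well.
\end{proof}

Now cover the core of $\F$ by finitely many polytopes of diameter at most $1$, and perform surgery along each of them in turn. Let $M$ be the final core. A point $y\in M$ lies in one of these polytopes, and it belonged to the core when that polytope was treated. By Lemma \ref{lem:surgery}, $M\subset B(y,1)$. So the final family is saturated, and we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $X\subset\R^n$ be a finite nonempty set of diameter at most $1$. Then finitely many surgeries produce a Meissner polytope $K$ with
$$X\subset K\subset\B(X).$$
For fixed $n$, the number of wedges is bounded by a polynomial in $\abs X$.
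\end{theorem}

\begin{proof}
The unit balls centered at the points of $X$ form a compatible family. Its core $\B(X)$ lies in a unit ball, so it is covered by a number of cubes of side $1/n$ that depends only on $n$. Surgery along these cubes gives a saturated family with core $M\subset\B(X)$. By Theorem \ref{thm:meissner}, $K=\B(M)$ is a Meissner polytope. It contains $X$, and hence $K=\B(K)\subset\B(X)$. The polynomial bound follows from \eqref{eq:count} and the list of cells in Theorem \ref{thm:meissner}.
\end{proof}

In particular, every Reuleaux polyhedron $\Phi\subset\R^n$ can be cut down to a Meissner polytope $K$. All vertices of $\Phi$ survive, and by Lemma \ref{lem:hull} so does the spherical convex hull of the vertices of each facet. Unlike in \cite{MR}, new vertices may appear.

There is also freedom in choosing what to keep. If we begin with a surgery along any given polytope $Z$ of diameter at most $1$, then Lemma \ref{lem:surgery} gives $K\cap Z=\Phi\cap Z$.

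The same procedure raises the dimension. The unit disks centered at the vertices of a Reuleaux polygon form a saturated family, so the case $n=2$, $m=3$ of the next theorem corresponds to the last theorem of \cite{MR}.

\begin{theorem}\label{thm:section}
Let $K\subset\R^n$ be the Meissner polytope of a saturated family, and let $m>n$. Then finitely many surgeries produce a Meissner polytope $\tilde K\subset\R^m$ with $\tilde K\cap\R^n=K$.
\end{theorem}

\begin{proof}
Let $M\subset\R^n$ be the core of the family, and write $\B_n$ for the operation $\B$ in $\R^n$. The balls of $\R^m$ with the same centers and radii form a compatible family. Perform surgery on it along finitely many polytopes in $\R^n$ that cover $M$. Let $M'\subset\R^m$ be the new core and let $M''=M'\cap\R^n$.

All centers still lie in $\R^n$, so $M''$ is the core of a compatible family in $\R^n$. That family is saturated, since $M''\subset M$. Thus $\B_n(M'')$ is a body of constant width containing $K$, and so it equals $K$.

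By Lemma \ref{lem:surgery}, $M''\subset\B(M')$. Saturating the family in $\R^m$ therefore gives a Meissner polytope $\tilde K\supset M''$, and $\tilde K\cap\R^n\subset\B_n(M'')=K$.

Conversely, let $w\in\tilde K$. Then $B(w,1)\cap\R^n$ is a ball of radius at most $1$ containing $M''$, so it is an intersection of unit balls of $\R^n$ containing $M''$. Their centers lie in $K$, so each of them contains $K$. Hence $K\subset B(w,1)$ for all $w\in\tilde K$, that is, $K\subset\tilde K$.
\end{proof}

\section{Approximating bodies of constant width}\label{sec:approx}

Let $L\subset\R^n$ be a body of constant width, let $x(u)$ be its boundary point with outer unit normal $u$, and put $L_\varepsilon=L+B(0,\varepsilon)$. Given $\delta>0$, choose a maximal set $U$ of unit vectors at mutual distances at least $\delta$, and let $X_\delta=\{x(u)\mid u\in U\}$.

\begin{lemma}\label{lem:net}
We have $\B(X_\delta)\subset L_{\delta^2}$. Every body of constant width containing $X_\delta$ is within Hausdorff distance $\delta^2$ of $L$.
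\end{lemma}

\begin{proof}
For unit vectors $u,v$ put $D=x(u)-x(v)$. Since $\diam L=1$, we have $\abs{D-u}\le1$ and $\abs{D+v}\le1$. These give $u\cdot D\ge0$ and $\abs D^2\le(u-v)\cdot D$, so $\abs D\le\abs{u-v}$.

A point $y\in\B(X_\delta)$ at distance $s>0$ from $L$ has the form $x(-v)-sv$. Choose $u\in U$ with $\abs{u-v}\le\delta$. Then
$$1\ge v\cdot(x(u)-y)=1+s+v\cdot D\ge1+s+(v-u)\cdot D\ge1+s-\delta^2.$$
This proves the inclusion. If $K\supset X_\delta$ has constant width, it follows that the support functions satisfy $h_K-h_L\le\delta^2$. This difference is an odd function, so $\abs{h_K-h_L}\le\delta^2$.
\end{proof}

Applying Theorem \ref{thm:main} to $X_\delta$, we obtain the following.

\begin{theorem}
For every $n\ge2$, Meissner polytopes are dense among the bodies of constant width in $\R^n$.
\end{theorem}

From now on, assume that a ball of radius $\eta>0$ rolls freely inside $L$:
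\begin{equation}\label{eq:roll}
B(x(u)-\eta u,\eta)\subset L\quad\text{for every unit vector }u.
\end{equation}
Every body with a $C^2$ boundary satisfies this for some $\eta$. Since $x(u)-\eta u+\eta v\in L$, we have $v\cdot(x(v)-x(u))\ge\eta(1-u\cdot v)$. Adding the same inequality with $u$ and $v$ exchanged yields
\begin{equation}\label{eq:lip}
\abs{x(u)-x(v)}\ge\eta\abs{u-v}.
\end{equation}
In what follows, all constants depend only on $n$ and $\eta$.

\begin{lemma}\label{lem:local}
Let $0<\varepsilon\le\frac12$, and let $y_i,y_i'\in L_\varepsilon$ satisfy $\abs{y_i-y_i'}\ge1$ for $i=1,2$. Then $y_i$ is within distance $\varepsilon$ of $\bd L$, and
$$\abs{y_1'-y_2'}\le C\bigl(\abs{y_1-y_2}+\sqrt\varepsilon\,\bigr).$$
\end{lemma}

\begin{proof}
If $B(y_i,s)\subset L$, then $L\subset B(y_i,1-s)$, so $s\le\varepsilon$. Hence there is a unit vector $u_i$ with $\abs{y_i-x(u_i)}\le\varepsilon$.

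Let $p_i\in L$ be the point nearest to $y_i'$, and put $w_i=p_i-x(-u_i)$. By \eqref{eq:roll}, $L\subset B(x(u_i)-\eta u_i,1-\eta)$, which gives $\abs{w_i}^2\le2(1-\eta)\,w_i\cdot u_i$. Therefore
$$(1-2\varepsilon)^2\le\abs{p_i-x(u_i)}^2=\abs{w_i-u_i}^2\le1-\eta\abs{w_i}^2,$$
and $\abs{y_i'-x(-u_i)}\le\varepsilon+2\sqrt{\varepsilon/\eta}$. Finally, \eqref{eq:lip} gives
\[
\abs{x(-u_1)-x(-u_2)}\le(1+1/\eta)\abs{x(u_1)-x(u_2)}\le(1+1/\eta)(\abs{y_1-y_2}+2\varepsilon).\qedhere
\]
\end{proof}

Let $\varepsilon_N(L)$ be the infimum of the Hausdorff distances from $L$ to the Meissner polytopes whose boundary is a union of at most $N$ wedges.

\begin{theorem}\label{thm:rate}
If $L$ satisfies \eqref{eq:roll}, there are constants $c_1,c_2>0$ such that, for all large $N$,
$$c_1N^{-2/(n-1)}\le\varepsilon_N(L)\le c_2N^{-2/(n-1)}.$$
\end{theorem}

\begin{proof}
For the lower bound, let $K\subset L_\varepsilon$ be a Meissner polytope with at most $N$ wedges, where $0<\varepsilon\le\frac12$. If $W(F)$ is nonempty, then all of $F$ is at distance $1$ from one point of $K$. Lemma \ref{lem:local} gives $\diam F=O(\sqrt\varepsilon)$. Each point of $W(F)$ is at distance $1$ from a point of $F$, so the same lemma gives $\diam W(F)=O(\sqrt\varepsilon)$. The projections of the wedges onto a hyperplane cover an $(n-1)$-dimensional ball of radius $1-1/\sqrt2$. Hence $N\varepsilon^{(n-1)/2}$ is bounded below by a positive constant.

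For the upper bound, let $\delta$ be small. By Lemma \ref{lem:net}, it is enough to construct a Meissner polytope containing $X_\delta$ with $O(\delta^{1-n})$ wedges. We first choose the polytopes for the surgeries, then their order, and finally we count the wedges.

Consider the cubes $T$ of a grid of side $\delta$ that come within distance $\delta^2$ of $\bd L$. There are $O(\delta^{1-n})$ of them. For each one, choose $x(u)$ within distance $\delta^2$ of $T$, and call
$$Z=\{y\in T\mid u\cdot(y-x(u))\le\delta^2\}$$
a \emph{block}. A block is defined by $2n+1$ inequalities and contains $T\cap L_{\delta^2}$. By Lemmas \ref{lem:net} and \ref{lem:local},
\begin{itemize}
\item[$(*)$] if $y,y'\in\B(X_\delta)$ and $\abs{y-y'}\ge1$, then $y$ lies in a block.
\end{itemize}
Every $y\in Z$ satisfies
$$\abs{y-x(u)+\eta u}^2\le\eta^2+2\eta\delta^2+(\sqrt n+1)^2\delta^2.$$
So, by \eqref{eq:roll}, all blocks lie in $L_\varepsilon$ for some $\varepsilon=O(\delta^2)$.

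Call two blocks \emph{opposite} if a point of one is at distance at least $1$ from a point of the other. No block is opposite to itself. By Lemma \ref{lem:local}, there is a constant $\Delta$ such that each block has at most $\Delta$ opposite blocks. Color the blocks with $\Delta+1$ colors so that opposite blocks have different colors.

Start with the unit balls centered at $X_\delta$ and perform surgery along all blocks, one color class after another. By $(*)$ and Lemma \ref{lem:surgery}, the final family is saturated. Its Meissner polytope $K$ satisfies $X_\delta\subset K\subset\B(X_\delta)$.

Assign each initial ball to a block containing its center, and each new ball to the block whose surgery created it. Let $m_k$ be the largest number of balls assigned to one block after $k$ color classes have been treated. By \eqref{eq:lip}, $m_0$ is bounded. A ball that does not contain a block $Z$ is assigned to a block opposite to $Z$, and such a block has a different color. Thus \eqref{eq:count} gives
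$$m_{k+1}\le m_k+3(2n+2+\Delta m_k)^{n+1}.$$
There are only $\Delta+1$ classes, so in the end each block has at most $m$ balls, for a constant $m$.

It remains to count the cells in Theorem \ref{thm:meissner}. There are $O(\delta^{1-n})$ centers $y_j$. If $W(F_A)$ is nonempty, then by $(*)$ a point $x\in F_A$ lies in some block $Z$. For $j\in A$ we have $\abs{x-y_j}=r_j\ge1$, so $B_j$ is assigned to a block opposite to $Z$. Each block therefore accounts for at most $2^{\Delta m}$ sets $A$, and $\bd K$ is a union of $O(\delta^{1-n})$ wedges.
\end{proof}

We leave two questions open. We do not know whether the upper bound in Theorem \ref{thm:rate} holds in every dimension without \eqref{eq:roll}; for an arbitrary body, Theorem \ref{thm:main} and Lemma \ref{lem:net} give only some negative power of $N$. Nor do we know whether every Meissner polytope comes from a saturated family.

\end{document}
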